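# The branching law from GL(n+1) to GL(n) modulo a divisor of q − 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a non-Archimedean locally compact field whose residue field has $q$ elements, and let $k$ be an algebraically closed field whose characteristic $\ell$ divides $q-1$. For irreducible smooth $k$-representations $\pi$ of $\mathrm{GL}_{n+1}(F)$ and $\sigma$ of $\mathrm{GL}_n(F)$, we prove that the Bernstein–Zelevinsky spectral sequence computing $\mathrm{Ext}^*_{\mathrm{GL}_n(F)}(\pi,\sigma)$ degenerates at its first page. We deduce a closed formula for the branching multiplicities, valid for all irreducible representations when $\ell>n+1$ and for all generic ones when $\ell$ is arbitrary. We also classify, with multiplicities, the irreducible representations of $\mathrm{GL}_{n+1}(F)$ distinguished by $\mathrm{GL}_n(F)$, in the case left open by Sécherre and Venketasubramanian.

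*2010 Mathematics Subject Classification:* 22E50, 20C30, 20J06

*Keywords and Phrases:* Modular representations, $p$-adic general linear groups, branching laws, derivatives, distinguished representations

## Introduction

**1.** Let $F$ be a non-Archimedean locally compact field, let $q$ be the cardinality of its residue field, and write $G_n=\mathrm{GL}_n(F)$. Given irreducible representations $\pi$ of $G_{n+1}$ and $\sigma$ of $G_n$, the branching problem asks for the space $\mathrm{Hom}_{G_n}(\pi,\sigma)$ and, more generally, for the groups $\mathrm{Ext}^i_{G_n}(\pi,\sigma)$.

For complex representations, the first space has dimension at most one [AGRS], and Chan [Ch] has determined when it is non-zero. Prasad [Pr] computed the Euler characteristic and conjectured that the higher groups vanish when $\pi$ and $\sigma$ are generic. This was proved by Chan and Savin [CS].

**2.** The basic tool is the Bernstein–Zelevinsky filtration [BZ]. It gives a spectral sequence whose first page consists of Ext groups between derivatives of $\pi$ and of $\sigma$. Over the complex numbers this spectral sequence has non-zero differentials, which reflect the poles of Rankin–Selberg integrals, and controlling them is the main difficulty.

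**3.** Much less is known when the coefficient field $k$ has characteristic $\ell>0$ prime to $q$. Sécherre and Venketasubramanian [SV] solved the problem for $i=0$ and $\sigma$ trivial, assuming that $q\not\equiv1$ mod $\ell$. When $q\equiv1$ mod $\ell$ they obtained partial results, and found that the dimension can be $2$. In this same case, the work of Kurinczuk and Matringe [KM] shows that the Rankin–Selberg integrals of generic representations have no poles. In other words, the differentials affecting the Whittaker term vanish for such representations.

**4.** We show that, when $q\equiv1$ mod $\ell$, all the differentials vanish, for all irreducible representations. Write $\pi^{(i)}$ for the $i$-th derivative of $\pi$, and put ${}^{(i)}\sigma=((\sigma^\vee)^{(i)})^\vee$. Our main result is the following (Theorem 3.2).

**Theorem.** *Suppose that $\ell$ divides $q-1$. For all irreducible $k$-representations $\pi$ of $G_{n+1}$ and $\sigma$ of $G_n$, and all $i\geq0$, there is an isomorphism*
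$$\mathrm{Ext}^i_{G_n}(\pi,\sigma)\simeq\bigoplus_{j=0}^{n}\mathrm{Ext}^i_{G_j}\big(\pi^{(n+1-j)},{}^{(n-j)}\sigma\big).$$

There is no further condition on $\ell$, which may be $2$, nor on the characteristic of $F$.

**5.** Call an irreducible representation *small* if every cuspidal representation occurs fewer than $\ell$ times in its cuspidal support. Generic representations are small, and so are all irreducible representations of $G_N$ when $\ell>N$. Small representations $\pi(\boldsymbol\lambda)$ are indexed by functions $\boldsymbol\lambda$ from cuspidal representations to partitions. For them the answer is combinatorial (Theorem 4.3).

**Theorem.** *Suppose that $\ell$ divides $q-1$. If $\pi(\boldsymbol\lambda)$ and $\pi(\boldsymbol\lambda')$ are small representations of $G_{n+1}$ and $G_n$, then*
$$\dim\mathrm{Hom}_{G_n}\big(\pi(\boldsymbol\lambda),\pi(\boldsymbol\lambda')\big)=\prod_\rho\#\{\mu\mid\boldsymbol\lambda(\rho)/\mu\text{ and }\boldsymbol\lambda'(\rho)/\mu\text{ are vertical strips}\}.$$

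This has the same form as the rule of Thoma [Th] and Zelevinsky [Ze] for complex representations of general linear groups over a *finite* field. The multiplicity can be as large as $2^n$.

**6.** When $\sigma$ is trivial, we make the answer explicit for every irreducible $\pi$, small or not (Theorem 5.2). This settles the case left open in [SV].

**7.** The proof rests on the group $C$ of $\ell$-th roots of unity of $F$, viewed in the centre of $G_j$. It acts freely on $F^j\smallsetminus\{0\}$. Each step of the Bernstein–Zelevinsky filtration is therefore an extension whose subobject is free over $k[C]$. We show in Section 2 that such an extension has zero connecting maps in homology, provided $C$ acts trivially on the quotient. This is a smooth counterpart of the arguments by which Atiyah and Bott [AB] and Duflot [Du] break up long exact sequences in equivariant cohomology.

In Section 3 we check, by deforming the cuspidal support, that $C$ acts trivially on the derivatives of an irreducible representation. Sections 4 and 5 evaluate the resulting formula. They use the Hecke algebra functors of Mínguez and Sécherre [MS2, MS3], which here take values in modules over symmetric groups.

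**8.** We end with two remarks on the scope of these results. First, the hypothesis on $q$ cannot be dropped. For the extension
$$0\to C_c^\infty(F^\times)\to C_c^\infty(F)\to k\to0,$$
the connecting map $H_1(F^\times,k)\to k$ sends a uniformizer to the volume of the unit group, up to sign, and this volume is a unit times $q-1$. Secondly, the main theorem holds for all irreducible representations, but we evaluate its right-hand side only in the cases described in Sections 4 and 5.

## Notation and conventions

**1.** The residual characteristic of $F$ is $p$, and $\varpi$ is a uniformizer. The field $k$ is algebraically closed, of characteristic $\ell$ **dividing $q-1$**.

**2.** Representations are smooth and have coefficients in $k$. We write $\mathrm{ind}$ for compact induction, $V^\vee$ for the contragredient, and $V_H$ for the coinvariants under $H$.

**3.** As $q=1$ in $k$, the character $|\det|$ and all the modulus characters that occur below are trivial. We take $1$ as the square root of $q$, so no normalization is needed.

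**4.** The group $G_0$ is trivial, and $G_j$ sits in the upper left corner of $G_{j+1}$. The trivial character of $G_j$ is $1_j$, and $1=1_1$. A representation of $G_j$ has *degree* $j$.

**5.** We write $C_j$ for the group of scalar matrices of $G_j$ whose $\ell$-th power is $1$. For $j\geq1$ it has order $\ell$. Every $k$-character of $C_j$ is trivial.

**6.** We write $S_a$ for the symmetric group on $a$ letters.

## 1. Preliminaries

### 1.1. Induction and cuspidal support

We denote parabolic induction by $\times$, and the Jacquet functor from $G_N$ to $G_j\times G_{N-j}$ by $\mathbf r_{j,N-j}$.

Let $\rho_1,\dots,\rho_r$ be irreducible cuspidal representations. For $I\subseteq\{1,\dots,r\}$, let $\rho_I$ be the product of the $\rho_i$, $i\in I$. The Geometric Lemma [Vi, II.2.19] says that $\mathbf r_{j,N-j}(\rho_1\times\dots\times\rho_r)$ has a filtration with quotients
$$\rho_I\otimes\rho_{I^c},\qquad\deg(\rho_I)=j.\tag{1.1}$$

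The following results are in [MS1] (Théorèmes 2.1, 6.14, 8.16 and Proposition 5.9). Since $|\det|$ is trivial, each cuspidal line of *loc. cit.* has a single element.

**Proposition 1.1.**

1. *An irreducible representation $\pi$ embeds in a product of irreducible cuspidal representations, and is a quotient of a product of the same representations. Their multiset $\mathrm{cusp}(\pi)$ is unique. The supercuspidal support of $\pi$ is unique as well.*
2. *A product of irreducible representations with pairwise disjoint cuspidal supports is irreducible and independent of the order. Every irreducible $\pi$ factors uniquely in this way along any splitting of $\mathrm{cusp}(\pi)$ into disjoint parts.*
3. *For $\rho$ supercuspidal and $r\geq0$, there is a unique irreducible cuspidal representation with supercuspidal support $\ell^r\cdot\rho$. Every irreducible cuspidal representation arises in this way.*

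### 1.2. Derivatives

We refer to [BZ] and [Vi, III.1] for this paragraph. Let $P_{j+1}=G_j\ltimes U$ be the mirabolic subgroup of $G_{j+1}$, with $U\simeq F^j$. Fix a non-trivial character of $F$, and let $\theta$ be its composite with the last coordinate of $U$. For $j\geq1$, the stabilizer of $\theta$ in $G_j$ is $P_j$.

For a representation $V$ of $P_{j+1}$, put $\Psi V=V_U$, and let $\Phi V$ be the space of $(U,\theta)$-coinvariants. These are representations of $G_j$ and $P_j$ respectively, and both functors are exact. Replacing $\theta$ by $\theta^{-1}$ does not change $\Phi$, up to isomorphism. There is an exact sequence
$$0\to\mathrm{ind}_{P_jU}^{P_{j+1}}(\Phi V\otimes\theta)\to V\to\Psi V\to0.\tag{1.2}$$
The derivatives are $V^{(i)}=\Psi\Phi^{i-1}V$. For a representation $\pi$ of $G_N$, they are those of its restriction to $P_N$, and $\pi^{(0)}=\pi$.

The *top derivative* of $\pi$ is the vector space $\pi^{(N)}$. It has dimension at most one when $\pi$ is irreducible, and $\pi$ is called *generic* if it is non-zero. Irreducible cuspidal representations are generic, and so are contragredients of generic representations. The top derivative of a product is the tensor product of the top derivatives.

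One obtains $\pi^{(i)}$ from $\mathbf r_{N-i,i}(\pi)$ by taking the top derivative in the second factor. It follows from the Geometric Lemma that $(\pi_0\times\pi_1)^{(i)}$ has a filtration with quotients
$$\pi_0^{(i-b)}\times\pi_1^{(b)}.\tag{1.3}$$
If $m=\deg(\pi_1)\leq i$, the term $b=m$ comes from the closed double coset, and is therefore a quotient of $(\pi_0\times\pi_1)^{(i)}$.

### 1.3. Homology

Let $G$ be a locally profinite group with an open pro-$p$ subgroup. Its category of representations has enough projectives, and $H_i(G,-)$ denotes the left derived functors of coinvariants. We use three standard facts.

**(H1)** The space $\mathrm{Ext}^i_G(V,W^\vee)$ is the linear dual of $H_i(G,V\otimes W)$. Indeed this holds for $i=0$, and tensoring with $W$ is exact and preserves projectives.

**(H2)** One has $H_i(G_j,\mathrm{ind}_{P_j}^{G_j}W)\simeq H_i(P_j,W)$. This is Shapiro's lemma, the modulus being trivial.

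**(H3)** If $H$ is a closed normal subgroup of $G$, the Hochschild–Serre edge map
$$H_i(G,V)\to H_i(G/H,V_H)$$
is natural in $V$. It is bijective when $H_s(H,V)=0$ for all $s>0$. This is the case if $H$ is the additive group of an $F$-vector space of finite dimension, or if $H$ is finite and $V$ is free over $k[H]$.

### 1.4. Representations and modules

Let $\rho$ be an irreducible cuspidal representation, and let $\Sigma$ be the representation compactly induced from its maximal simple type. Then $\mathrm{End}(\Sigma)=k[X^{\pm1}]$, and we scale $X$ so that $\rho\simeq\Sigma/(X-1)\Sigma$. The next statement comes from [MS2, §4] and [MS3, §1.3, §1.4, §3].

**Proposition 1.2.** *Let $a\geq1$.*

1. *The algebra $\mathrm{End}(\Sigma^{\times a})$ is an affine Hecke algebra of type $A$ whose parameter is a power of $q$. It is therefore the group algebra of $\mathbf Z^a\rtimes S_a$. These identifications are compatible with products $\Sigma^{\times a}\times\Sigma^{\times b}$.*
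2. *The functor $\mathbf M=\mathrm{Hom}(\Sigma^{\times a},-)$ is exact on subquotients of direct sums of copies of $\Sigma^{\times a}$. It turns parabolic induction into coinduction of modules.*
3. *It induces a bijection from the irreducible representations whose cuspidal support consists of $a$ unramified twists of $\rho$ onto the simple modules. It kills all other irreducible representations.*

When $\rho=1$, the functor $\mathbf M$ is that of Iwahori-fixed vectors.

## 2. A splitting lemma

### 2.1. Central subgroups of order $\ell$

**Lemma 2.1.** *Let $G$ be as in §1.3, and let $C$ be a central subgroup of order $\ell$. Let*
$$0\to S\to V\to Q\to0$$
*be an exact sequence of representations of $G$. Suppose that $S$ is free over $k[C]$ and that $C$ acts trivially on $Q$. Then, for every $i$, the sequence*
$$0\to H_i(G,S)\to H_i(G,V)\to H_i(G,Q)\to0$$
*is exact.*

*Proof.* As $S$ is free, $H^1(C,S)=0$. Taking $C$-invariants therefore gives an exact sequence of representations of $G$,
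$$0\to S^C\to V^C\to Q\to0,$$
which maps to the given one and is the identity on $Q$. So the connecting map $H_{i+1}(G,Q)\to H_i(G,S)$ factors through the map
$$\iota:H_i(G,S^C)\to H_i(G,S)$$
induced by inclusion. It is enough to prove that $\iota=0$.

By (H3), the edge map $H_i(G,S)\to H_i(G/C,S_C)$ is bijective. By naturality, its composite with $\iota$ is
$$H_i(G,S^C)\to H_i(G/C,S^C)\to H_i(G/C,S_C),$$
where the second arrow is induced by the composite $S^C\to S\to S_C$. Since $S$ is free, every element of $S^C$ has the form $\sum_{t\in C}ts$ with $s\in S$. Its image in $S_C$ is $\ell$ times that of $s$, hence zero. Thus $\iota=0$. ∎

**Lemma 2.2.** *For $j\geq1$ and any representation $W$ of $P_j$, the representation $\mathrm{ind}_{P_j}^{G_j}W$ is free over $k[C_j]$.*

*Proof.* Taking the last row identifies $P_j\backslash G_j$ with $F^j\smallsetminus\{0\}$, on which $C_j$ acts by scalars. For a non-zero vector $v$, write its first coordinate of maximal absolute value as $\varpi^ru$, with $u$ a unit. Let $\alpha(v)$ be the residue class of $u$.

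The function $\alpha$ is locally constant and $C_j$-equivariant, and $C_j$ acts freely on the multiplicative group of the residue field. The preimage $Y$ of a set of orbit representatives is therefore an open and closed fundamental domain. The induced representation is the direct sum of the $C_j$-translates of the subspace of functions supported on $Y$. ∎

### 2.2. The mirabolic subgroup

**Proposition 2.3.** *Let $A$ and $B$ be representations of $P_n$, with $n\geq1$. Suppose that $C_j$ acts trivially on $A^{(n-j)}\otimes B^{(n-j)}$ for $1\leq j\leq n-1$. Then*
$$H_i(P_n,A\otimes B)\simeq\bigoplus_{j=0}^{n-1}H_i\big(G_j,A^{(n-j)}\otimes B^{(n-j)}\big).$$

*Proof.* For $n=1$ the groups are trivial and there is nothing to prove. Suppose $n\geq2$, and write $P_n=G_{n-1}\ltimes U$. By (H3),
$$H_i(P_n,A\otimes B)\simeq H_i\big(G_{n-1},(A\otimes B)_U\big).$$

Write the sequence (1.2) for $A$ and tensor it with $B$. Its first term becomes $\mathrm{ind}_{P_{n-1}U}^{P_n}(\Phi A\otimes\theta\otimes B)$. Taking $U$-coinvariants gives an exact sequence of representations of $G_{n-1}$:
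$$0\to\mathrm{ind}_{P_{n-1}}^{G_{n-1}}(\Phi A\otimes\Phi B)\to(A\otimes B)_U\to A^{(1)}\otimes B^{(1)}\to0.$$
By Lemma 2.2 and the hypothesis, Lemma 2.1 applies to it. Using (H2), we get
$$H_i(P_n,A\otimes B)\simeq H_i(P_{n-1},\Phi A\otimes\Phi B)\oplus H_i\big(G_{n-1},A^{(1)}\otimes B^{(1)}\big).$$
As $(\Phi A)^{(s)}=A^{(s+1)}$, and likewise for $B$, the result follows by induction. ∎

## 3. Proof of the main theorem

### 3.1. The action of $C_j$ on Jacquet modules

The group $C_j$ acts trivially on every irreducible subquotient of a derivative. We need to know that it acts trivially on the derivative itself.

**Proposition 3.1.** *Let $\pi$ be an irreducible representation of $G_N$, and let $1\leq j\leq N$. Then $C_j$ acts trivially on $\mathbf r_{j,N-j}(\pi)$, and hence on $\pi^{(N-j)}$.*

*Proof.* We may replace $\pi$ by a product $\Pi=\rho_1\times\dots\times\rho_r$ of irreducible cuspidal representations of which it is a quotient. Let $m_i$ be the degree of $\rho_i$, and $\omega_i$ its central character.

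Put $R=k[T_1^{\pm1},\dots,T_r^{\pm1}]$, and let $K$ be an algebraic closure of its fraction field. Twist $\rho_i$ by the character $g\mapsto T_i^{\mathrm{val}(\det g)}$. Form the product of these twists over $R$ and over $K$, and call the results $\Pi_R$ and $\Pi_K$. Then $\Pi$ is a quotient of $\Pi_R$, which is a subrepresentation of $\Pi_K$. As the Jacquet functor is exact, it suffices to treat $\Pi_K$.

Filter $\mathbf r_{j,N-j}(\Pi_K)$ as in (1.1). The scalar matrix $\varpi$ of $G_j$ is central in $G_j\times G_{N-j}$. On the quotient indexed by $I$, it acts by
$$\prod_{i\in I}\omega_i(\varpi)\,T_i^{m_i}.$$
These scalars are pairwise distinct as $I$ varies. So the Jacquet module is the direct sum of the corresponding eigenspaces, and each eigenspace is isomorphic to one quotient of the filtration. On that quotient, $C_j$ acts by the character $\prod_{i\in I}\omega_i$, which is trivial on $C_j$. ∎

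### 3.2. End of the proof

**Theorem 3.2.** *Let $\pi$ and $\sigma$ be irreducible representations of $G_{n+1}$ and $G_n$, with $n\geq1$. For every $i\geq0$,*
$$H_i(G_n,\pi\otimes\sigma)\simeq\bigoplus_{j=0}^nH_i\big(G_j,\pi^{(n+1-j)}\otimes\sigma^{(n-j)}\big)\tag{3.1}$$
*and*
$$\mathrm{Ext}^i_{G_n}(\pi,\sigma)\simeq\bigoplus_{j=0}^n\mathrm{Ext}^i_{G_j}\big(\pi^{(n+1-j)},{}^{(n-j)}\sigma\big).\tag{3.2}$$

*Proof.* Restrict the sequence (1.2) for $\pi$ to $G_n$, and tensor it with $\sigma$. We obtain
$$0\to\mathrm{ind}_{P_n}^{G_n}(\Phi\pi\otimes\sigma)\to\pi\otimes\sigma\to\pi^{(1)}\otimes\sigma\to0.$$
By Lemma 2.2 and Proposition 3.1, Lemma 2.1 applies. Together with (H2), it gives
$$H_i(G_n,\pi\otimes\sigma)\simeq H_i(P_n,\Phi\pi\otimes\sigma)\oplus H_i(G_n,\pi^{(1)}\otimes\sigma).$$
By Proposition 3.1 again, the representations $A=\Phi\pi$ and $B=\sigma|_{P_n}$ satisfy the hypothesis of Proposition 2.3. This proves (3.1).

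Applying (3.1) to $\pi$ and $\sigma^\vee$, and dualizing by (H1), gives (3.2). ∎

The isomorphisms are not canonical. What the proof provides canonically is a filtration of the left-hand side with the stated quotients.

### 3.3. Complement

The same argument covers the other Rankin–Selberg models. Let $\pi$ and $\sigma$ be irreducible of degrees $n$ and $m$.

If $m<n$, the proof of Theorem 3.2 applies to the representation $\Phi^{n-m-1}\pi$ of $P_{m+1}$. It gives
$$H_i(G_m,\Phi^{n-m-1}\pi\otimes\sigma)\simeq\bigoplus_{j=0}^mH_i\big(G_j,\pi^{(n-j)}\otimes\sigma^{(m-j)}\big).$$

If $m=n$, the same sum computes $H_i(G_n,\pi\otimes\sigma\otimes C_c^\infty(F^n))$. To see this, tensor $\pi\otimes\sigma$ with the sequence
$$0\to\mathrm{ind}_{P_n}^{G_n}k\to C_c^\infty(F^n)\to k\to0,$$
and apply Lemma 2.1 and Proposition 2.3.

## 4. Small representations

### 4.1. Parametrization

Let $\rho$ be an irreducible cuspidal representation. In the notation of §1.4, the representation $\rho^{\times a}$ is the space of coinvariants of $\mathbf Z^a$ in $\Sigma^{\times a}$. So $S_a$ acts on it, compatibly with the inclusions of $S_a\times S_b$ in $S_{a+b}$.

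By exactness, $\mathbf M(\rho^{\times a})$ is the regular module $k[S_a]$, so this action of $k[S_a]$ is faithful. By Frobenius reciprocity and the Geometric Lemma, $\mathrm{End}(\rho^{\times a})$ has dimension at most $a!$. Therefore
$$\mathrm{End}(\rho^{\times a})=k[S_a].\tag{4.1}$$

The top derivative of $\rho^{\times a}$ is a line. Every simple transposition acts on it by the same sign, which does not depend on $a$. Twisting all the actions by the sign character if necessary, we assume in this section that this sign is $-1$.

Now suppose that $a<\ell$. Then $k[S_a]$ is semisimple, its simple modules are the Specht modules $S^\lambda$, and we can write
$$\rho^{\times a}=\bigoplus_{|\lambda|=a}\pi(\rho,\lambda)\otimes S^\lambda.$$
Let $c^\lambda_{\mu\kappa}$ denote the Littlewood–Richardson coefficients.

**Lemma 4.1.** *Let $a<\ell$.*

1. *The $\pi(\rho,\lambda)$ with $|\lambda|=a$ are the pairwise non-isomorphic irreducible representations with cuspidal support $a\cdot\rho$. The only generic one is $\pi(\rho,(1^a))$.*
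2. *If $|\mu|+|\kappa|=a$, then $\pi(\rho,\mu)\times\pi(\rho,\kappa)\simeq\bigoplus_\lambda c^\lambda_{\mu\kappa}\,\pi(\rho,\lambda)$.*
3. *One has $\pi(\rho,\lambda)^\vee\simeq\pi(\rho^\vee,\lambda)$.*

*Proof.* By (4.1), the $\pi(\rho,\lambda)$ are non-zero, indecomposable and pairwise non-isomorphic. Let $\tau$ be an irreducible subrepresentation of one of them. By Proposition 1.1(1), it is also a quotient of $\rho^{\times a}$, so it is the image of an endomorphism $u$.

Since the algebra (4.1) is semisimple, there is a $v$ such that $uvu=u$. Then $\tau$ is the image of the idempotent $uv$, so it is a direct summand. Hence $\pi(\rho,\lambda)=\tau$. The assertion on genericity follows from our choice of sign. This proves (1).

Assertion (2) follows from the compatibility of the actions with $S_{|\mu|}\times S_{|\kappa|}\subseteq S_a$.

By (2) and the Jacobi–Trudi identity, the class of $\pi(\rho,\lambda)$ in the Grothendieck ring is a polynomial in the classes of the generic representations $\pi(\rho,(1^b))$, and this polynomial depends only on $\lambda$. The contragredient preserves products and genericity, which gives (3). ∎

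Let $\boldsymbol\lambda$ be a function assigning to each irreducible cuspidal $\rho$ a partition of size less than $\ell$, empty for almost all $\rho$. Let $\pi(\boldsymbol\lambda)$ be the product of the $\pi(\rho,\boldsymbol\lambda(\rho))$. By Proposition 1.1(2), this parametrizes the small irreducible representations.

### 4.2. The multiplicity formula

Recall that $\lambda/\mu$ is a *vertical strip* if $0\leq\lambda_s-\mu_s\leq1$ for all $s$. We write $\boldsymbol\mu\prec\boldsymbol\lambda$ if $\boldsymbol\lambda(\rho)/\boldsymbol\mu(\rho)$ is a vertical strip for every $\rho$.

**Proposition 4.2.** *Let $\pi(\boldsymbol\lambda)$ be small, of degree $N$. Then both $\pi(\boldsymbol\lambda)^{(N-j)}$ and ${}^{(N-j)}\pi(\boldsymbol\lambda)$ are isomorphic to the direct sum of the $\pi(\boldsymbol\mu)$ of degree $j$ such that $\boldsymbol\mu\prec\boldsymbol\lambda$.*

*Proof.* Put $a_\rho=|\boldsymbol\lambda(\rho)|$, and let $\Pi$ be the product of the $\rho^{\times a_\rho}$. It is semisimple. We first show that $\mathbf r=\mathbf r_{j,N-j}(\Pi)$ is semisimple too.

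By (1.1), the composition factors of $\mathbf r$ have the form $\pi(\boldsymbol\mu)\otimes\pi(\boldsymbol\kappa)$, with $|\boldsymbol\mu(\rho)|+|\boldsymbol\kappa(\rho)|=a_\rho$ for all $\rho$. Such a factor has multiplicity
$$\prod_\rho\binom{a_\rho}{|\boldsymbol\mu(\rho)|}\dim S^{\boldsymbol\mu(\rho)}\dim S^{\boldsymbol\kappa(\rho)}.$$
By Lemma 4.1(2), this number equals $\dim\mathrm{Hom}(\Pi,\pi(\boldsymbol\mu)\times\pi(\boldsymbol\kappa))$. By Frobenius reciprocity, it is therefore also the multiplicity of that factor in the largest semisimple quotient of $\mathbf r$. So $\mathbf r$ is semisimple.

It follows that $\mathbf r_{j,N-j}(\pi(\boldsymbol\lambda))$ is semisimple. By Frobenius reciprocity, it contains $\pi(\boldsymbol\mu)\otimes\pi(\boldsymbol\kappa)$ with multiplicity $\prod_\rho c^{\boldsymbol\lambda(\rho)}_{\boldsymbol\mu(\rho)\boldsymbol\kappa(\rho)}$.

Taking the top derivative in the second factor keeps exactly the terms in which every $\boldsymbol\kappa(\rho)$ is a column. The first assertion now follows from Pieri's rule, and the second from Lemma 4.1(3). ∎

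**Theorem 4.3.** *If $\pi(\boldsymbol\lambda)$ and $\pi(\boldsymbol\lambda')$ are small, of degrees $n+1$ and $n$, then*
$$\dim\mathrm{Hom}_{G_n}\big(\pi(\boldsymbol\lambda),\pi(\boldsymbol\lambda')\big)=\#\{\boldsymbol\mu\mid\boldsymbol\mu\prec\boldsymbol\lambda\text{ and }\boldsymbol\mu\prec\boldsymbol\lambda'\}.$$

*Proof.* Combine (3.2) for $i=0$ with Proposition 4.2. ∎

This number is at most $2^n$, because the partitions $\boldsymbol\lambda'(\rho)$ have at most $n$ rows in all. The bound is attained by $\chi_1\times\dots\times\chi_{n+1}$ and $\chi_1\times\dots\times\chi_n$, where the $\chi_s$ are distinct characters.

### 4.3. Generic representations

There is exactly one generic irreducible representation with a given supercuspidal support, since a product of cuspidal representations has a one-dimensional top derivative. By Proposition 1.1(3) and expansion in base $\ell$, each supercuspidal support comes from exactly one cuspidal support whose multiplicities are all less than $\ell$. Hence the generic irreducible representations are the $\pi(\boldsymbol\lambda)$ in which every $\boldsymbol\lambda(\rho)$ is a column.

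**Corollary 4.4.** *Let $\pi$ and $\sigma$ be generic irreducible representations of $G_{n+1}$ and $G_n$. Let $a_\rho$ and $b_\rho$ be the multiplicities of $\rho$ in their cuspidal supports.*

1. *One has $\dim\mathrm{Hom}_{G_n}(\pi,\sigma)=\prod_\rho\big(1+\min(a_\rho,b_\rho)\big)$.*
2. *If the cuspidal supports meet, then $\mathrm{Ext}^1_{G_n}(\pi,\sigma)\neq0$.*
3. *If they are disjoint and $F$ has characteristic $0$, then $\mathrm{Ext}^i_{G_n}(\pi,\sigma)=0$ for all $i\geq1$.*

*Proof.* Assertion (1) is Theorem 4.3 for columns.

Suppose that $\rho$ lies in both supports, and let $j$ be its degree. By (3.2) and Proposition 4.2, it suffices to show that $\mathrm{Ext}^1_{G_j}(\rho,\rho)\neq0$. Put $W=\rho\otimes\rho^\vee$, and let $G^0$ be the kernel of $\mathrm{val}\circ\det$, so that $G_j/G^0\simeq\mathbf Z$.

The space $W_{G^0}$ is finite-dimensional, because $F^\times G^0$ has finite index in $G_j$. Its $\mathbf Z$-coinvariants are non-zero, so its $\mathbf Z$-invariants are non-zero too. These invariants form $H_1(\mathbf Z,W_{G^0})$, which is a quotient of $H_1(G_j,W)$. By (H1), this proves (2).

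Suppose now that the supports are disjoint. For $j\geq1$, the constituents of the two derivatives in (3.2) have different supercuspidal supports, by uniqueness of expansions in base $\ell$. When $F$ has characteristic $0$, the integral Bernstein centre acts by distinct characters on irreducible representations with distinct supercuspidal supports [He, Theorem 2.2]. So only the term $j=0$ remains, and it is concentrated in degree $0$. ∎

## 5. Distinguished representations

### 5.1. Iwahori-spherical representations

In this section $\mathbf M$ is the functor of Iwahori-fixed vectors. We have $\mathbf M(1^{\times N})=k[S_N]$, with $\mathbf Z^N$ acting trivially. So $\mathbf M$ identifies the irreducible representations with cuspidal support $N\cdot1$ with the simple $k[S_N]$-modules.

Let $E=k^N$ be the permutation module. If $N\geq3$, or if $N=2$ and $\ell$ is odd, it has a unique non-trivial composition factor $D$. We write $\Lambda_N$ for the corresponding irreducible representation. Thus $\Lambda_2$ is the Steinberg representation.

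If $\ell\nmid2N$ and $N\geq3$, the module $\bigwedge^2D$ is simple [Pe]. We write $\Theta_N$ for the corresponding irreducible representation.

**Lemma 5.1.** *Let $\Pi$ be a subrepresentation of $1^{\times N}$, and let $\pi$ be irreducible with cuspidal support $N\cdot1$. The map*
$$\mathrm{Hom}(\pi,\Pi)\to\mathrm{Hom}_{S_N}(\mathbf M\pi,\mathbf M\Pi)$$
*is injective, and its source is non-zero whenever its target is.*

*Proof.* A non-zero map from $\pi$ is injective, and $\mathbf M\pi\neq0$. This gives injectivity.

Suppose that $\mathbf M\Pi$ contains a copy of $\mathbf M\pi$. A non-zero element of this copy is a map $\Sigma^{\times N}\to\Pi$. By exactness, its image $\Pi'$ satisfies $\mathbf M\Pi'\simeq\mathbf M\pi$. Any irreducible subrepresentation $\pi'$ of $\Pi'$ has cuspidal support $N\cdot1$. So $\mathbf M\pi'$ is non-zero, hence equal to $\mathbf M\Pi'$, and $\pi'\simeq\pi$. ∎

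### 5.2. The classification

**Theorem 5.2.** *Let $N\geq3$, let $\pi$ be an irreducible representation of $G_N$, and put $d(\pi)=\dim\mathrm{Hom}_{G_{N-1}}(\pi,1_{N-1})$. Let $\chi$ denote any non-trivial character of $F^\times$.*

*One has $d(\pi)=2$ for:*

- *$1_{N-1}\times\chi$;*
- *$\Lambda_N$, if $\ell\nmid N$.*

*One has $d(\pi)=1$ for:*

- *$1_N$;*
- *$\Lambda_N$, if $\ell\mid N$;*
- *$\Theta_N$, if $\ell\nmid2N$;*
- *$\Lambda_{N-1}\times\chi$, if $\ell\nmid N-1$;*
- *$1_{N-2}\times\tau$, where $\tau$ is a generic irreducible representation of $G_2$ with $1\notin\mathrm{cusp}(\tau)$.*

*In all other cases $d(\pi)=0$.*

For any irreducible $\pi$, let $d_i(\pi)$ be the dimension of the space of invariant linear forms on $\pi^{(i)}$. The only non-zero derivatives of a trivial character are those of orders $0$ and $1$, and they are trivial characters. So Theorem 3.2 gives
$$d(\pi)=d_1(\pi)+d_2(\pi).\tag{5.1}$$
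We first compute these numbers when the cuspidal support is $N\cdot1$.

**Lemma 5.3.** *Let $N\geq2$ and $\mathrm{cusp}(\pi)=N\cdot1$. Then $d_1(\pi)=1$ if $\pi=1_N$, or if $\pi=\Lambda_N$ and $\ell\nmid N$. Otherwise $d_1(\pi)=0$.*

*Proof.* The central character of $\pi$ is trivial. So Frobenius reciprocity gives $d_1(\pi)=\dim\mathrm{Hom}(\pi,V_N)$, where $V_N=1_{N-1}\times1$. We have $\mathbf MV_N=E$. The socle of $E$ is $k\oplus D$ if $\ell\nmid N$, and $k$ otherwise. Now apply Lemma 5.1. ∎

**Lemma 5.4.** *Let $N\geq3$ and $\mathrm{cusp}(\pi)=N\cdot1$. Then $d_2(\pi)=1$ if $\pi=\Lambda_N$, or if $\ell\nmid2N$ and $\pi=\Theta_N$. Otherwise $d_2(\pi)=0$.*

*Proof.* Let $\tau$ be the space of $G_{N-2}$-coinvariants of $\mathbf r_{N-2,2}(\pi)$. It is a representation of $G_2$ of finite length, and its composition factors occur in $1\times1$. The number of its generic factors is $d_2(\pi)$.

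On the exterior algebra of $E$, let $\delta$ be multiplication by the sum of the basis vectors. Let $\partial$ be contraction with the sum of the coordinates. Then $\delta^2=0$ and $\partial\delta+\delta\partial=N$.

*Suppose that $\ell$ is odd.* Then $1\times1=1_2\oplus\Lambda_2$, and $\mathbf M(1_{N-2}\times\Lambda_2)=\bigwedge^2E$.

Invariants under pro-$p$ Iwahori subgroups are exact, and on $\pi$ they coincide with $\mathbf M\pi$. By Jacquet's lemma [Vi, II.3], the projection of $\pi$ onto $1_{N-2}\otimes\tau$ maps $\mathbf M\pi$ onto the corresponding invariants, equivariantly for $S_{N-2}\times S_2$. Each factor $\Lambda_2$ of $\tau$ contributes one copy of $1\otimes\mathrm{sgn}$ to these invariants. Therefore
$$d_2(\pi)\leq\dim\mathrm{Hom}_{S_{N-2}\times S_2}(\mathbf M\pi,1\otimes\mathrm{sgn})=\dim\mathrm{Hom}_{S_N}\big(\mathbf M\pi,\textstyle\bigwedge^2E\big).$$
Conversely, if the right-hand side is non-zero, then $\pi$ embeds in $1_{N-2}\times\Lambda_2$ by Lemma 5.1. Then $\tau$ has $\Lambda_2$ as a quotient, and $d_2(\pi)\geq1$. It remains to find the socle of $\bigwedge^2E$.

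If $\ell\nmid N$, then $\bigwedge^2E=D\oplus\bigwedge^2D$ is the sum of two non-isomorphic simple modules [Pe], and we are done.

If $\ell\mid N$, then by [Pe] the composition factors are $k$, the module $D$ twice, and, when $N>3$, a further simple module $\bigwedge^2D$. We examine them in turn.

- The trivial module does not embed, since $\bigwedge^2E$ is induced from a non-trivial character.
- The module $D$ embeds in $\delta E$. It occurs only once in the socle, because the $(-1)$-eigenspace of a transposition on $E$ is a line.
- If $\bigwedge^2D$ embedded, it would be a direct summand, being self-dual and of multiplicity one in a self-dual module. By Mackey's formula, $\mathrm{End}(\bigwedge^2E)$ has dimension at most $2$. It is thus spanned by $1$ and the non-zero element $\delta\partial$, whose square is $N\delta\partial=0$. So $\bigwedge^2E$ is indecomposable, a contradiction.

The socle is therefore $D$, as required.

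*Suppose that $\ell=2$.* By (1.3), we have $V_N^{(2)}=1_{N-2}$, and the higher derivatives of $V_N$ vanish. An irreducible representation with no derivative of order greater than $1$ is trivial on a root subgroup, so it is a character. The only character occurring in $V_N$ is $1_N$. As $\Lambda_N$ is a non-trivial subquotient of $V_N$, we get $\Lambda_N^{(2)}=1_{N-2}$ and $d_2(\Lambda_N)=1$.

Conversely, suppose that $d_2(\pi)\neq0$. Then $\tau$ has an irreducible quotient $\tau'$, and $\pi$ embeds in $1_{N-2}\times\tau'$. The composition factors of $1\times1$ are $1_2$ and a cuspidal representation. As $\mathrm{cusp}(\pi)=N\cdot1$, we must have $\tau'=1_2$.

Put $W=1_{N-2}\times1_2$. By (1.3), $W^{(2)}=V_{N-2}$. Applying $\mathbf M$, we see that $V_{N-2}$ contains $1_{N-2}$ at most once if $N$ is odd, and at most twice if $N$ is even.

On the other hand, $\mathbf MW$ is the permutation module on pairs, which is $\bigwedge^2E$ in characteristic $2$. Both $\delta E$ and $\partial(\bigwedge^2E)$ have $D$ as a composition factor. When $N$ is even, $\partial\delta E$ is a line, so these two occurrences of $D$ are distinct. Thus $\Lambda_N$ occurs in $W$ at least once, and at least twice if $N$ is even.

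The copies of $\Lambda_N$ therefore account for all the trivial factors of $W^{(2)}$. Since $\pi$ occurs in $W$ and $\pi^{(2)}$ has a trivial quotient, $\pi=\Lambda_N$. ∎

*Proof of Theorem 5.2.* By Proposition 1.1(2), we can write $\pi=\pi_0\times\pi_1$, where $\mathrm{cusp}(\pi_0)$ is a multiple of $1$ and $1\notin\mathrm{cusp}(\pi_1)$. Let $m$ be the degree of $\pi_1$.

We claim that the term $\pi_0^{(i-b)}\times\pi_1^{(b)}$ of (1.3) has no trivial subquotient when $b<m$. Otherwise, by the Geometric Lemma, the Jacquet module of $\pi_1^{(b)}$ for the diagonal torus would contain the trivial character. Then $\mathbf r_{1,m-1}(\pi_1)$ would have a subquotient of the form $1\otimes\pi'$. By (1.1), this would force $1\in\mathrm{cusp}(\pi_1)$.

Hence $d_i(\pi)=0$ if $m>i$. If $m\leq i$, the term $b=m$ is a quotient of $\pi^{(i)}$, so
$$d_i(\pi)=d_{i-m}(\pi_0)\cdot\dim\pi_1^{(m)}.$$
Here $d_0(\pi_0)$ is $1$ if $\pi_0$ is trivial, and $0$ otherwise. We now apply (5.1).

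- If $m=0$, Lemmas 5.3 and 5.4 give the entries $1_N$, $\Lambda_N$ and $\Theta_N$.
- If $m=1$, then $\pi_1=\chi$ and $d(\pi)=d_0(\pi_0)+d_1(\pi_0)$. Lemma 5.3 gives the entries $1_{N-1}\times\chi$ and $\Lambda_{N-1}\times\chi$.
- If $m=2$, then $d(\pi)=d_0(\pi_0)\cdot\dim\pi_1^{(2)}$. This gives the entry $1_{N-2}\times\tau$.
- If $m\geq3$, then $d(\pi)=0$. ∎
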